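\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\D}{\mathcal{D}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Open Question}

\title{Characterizing Finite Memory Determinacy and Finite Memory Equilibria for Frequency-Based Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize when all two-player games on finite graphs have finite-memory optimal strategies, and all multi-player games have finite-memory Nash equilibria, for preferences that depend on the long-run frequencies of the transitions of a finite automaton. This class contains the $\omega$-regular conditions, multi-dimensional mean payoffs, energy conditions with unspecified initial credit, and all their combinations. Two properties are together necessary and sufficient: one-player games have finite-memory optimal strategies, and on every polytope of frequency vectors one side of each threshold is nearly convex.

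In contrast to earlier characterizations, the memory may grow with the graph in any way. As applications we classify the combinations of Muller and energy conditions that are finite-memory determined, and the continuous functions of mean payoffs that have a value in finite-memory strategies.
\end{abstract}

\section{Introduction}

Reactive synthesis is commonly modeled by a game in which a controller and its environment move a token through a finite graph forever. The resulting run is judged by a winning condition, or more generally by a preference relation. Since the controller has to be built, a basic question about a class of games is whether finite automata can play them optimally. This question has mostly been answered one class at a time:
\begin{itemize}
\item For Muller conditions, and all $\omega$-regular conditions, finite memory suffices and its size does not depend on the graph \cite{BL}.
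\item For energy parity and multi-dimensional energy conditions, finite memory suffices but has to grow with the graph \cite{CD,VCD,CRR}.
\item For mean-payoff parity conditions, and for conjunctions of mean-payoff conditions, finite memory does not suffice \cite{CHJ,VCD}.
\end{itemize}

With more than two players, Nash equilibria take the place of optimal strategies. \name{Le Roux} and \name{Pauly} \cite{LP} showed how to derive finite-memory equilibria from the finite-memory determinacy of two-player games. They asked for a necessary and sufficient condition, comparable to the characterization of positional determinacy by \name{Gimbert} and \name{Zielonka} \cite{GZ}. Such a condition is already missing for two players. The theorem of \cite{GZ} reduces two-player games to one-player games. It extends to memory that is independent of the graph \cite{BLORV} or sublinear in its size, and it fails for linear memory \cite{Koz}. The conditions in the second item above lie beyond this limit.

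Our goal is a characterization with no restriction on the growth of the memory. We obtain one for the preferences we call \emph{frequential}: those that rank ultimately periodic runs according to how often a fixed finite automaton takes each of its transitions. All the conditions listed above are frequential, with energy understood as ``some initial credit suffices''. So is every preference that combines finitely many of them in any way.

The characterization (Theorem~\ref{thm:main}) has two parts. First, one-player games must have finite-memory optimal strategies. Second, whenever the frequency vectors are split at a threshold, then on every polytope one of the two sides must contain the relative interior of its convex hull. This geometric property is what Muller and energy conditions have in common. For the former, the whole interior of a polytope lies on one side. For the latter, one side is convex. The theorem also has a form without geometry: it is enough to check one-player games and games played on a single cycle with loops attached.

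We do not solve the problem for arbitrary preferences. Discounted payoffs, and unbounded energy with a prescribed initial credit, are not frequential.

{\bf Structure of the paper:} Section~\ref{sec:background} fixes the definitions. The two main theorems are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs} through a series of lemmata. Section~\ref{sec:discussion} compares them with earlier work and examines their hypotheses. Section~\ref{sec:applications} derives two classifications.

\section{Background}
\label{sec:background}

\paragraph{Games and equilibria:}
An \emph{arena} is a finite directed graph $(V,E)$ in which every vertex has a successor, a color $\Gamma(v)$ from a set $C$, and an owner. The owner of the current vertex chooses the next one. A \emph{preference} is a strict weak order $\prec$ on $C^\omega$. We write $x\preceq y$ for $\neg(y\prec x)$ and $\sim$ for indifference, and we compare runs by their color sequences. A \emph{game} consists of an arena, a starting vertex and a preference for each player.

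A strategy is \emph{finite-memory} if a finite automaton reading the visited vertices computes its moves. A profile of strategies is a \emph{Nash equilibrium} if no player can obtain a run she strictly prefers by changing to any other strategy, finite-memory or not.

An \emph{antagonistic game} for $\prec$ has two players, Player~1 with preference $\prec$ and Player~2 with $\prec^{-1}$. We call $\prec$ \emph{finite-memory determined} if all its antagonistic games have a Nash equilibrium in finite-memory strategies. For a win/lose condition this says that one player always has a finite-memory winning strategy. A \emph{one-player game} is an antagonistic game in which one player owns all vertices. All one-player games have finite-memory equilibria iff, from every vertex of every arena, there are a best and a worst run that are ultimately periodic. We then say that $\prec$ has \emph{regular optima}.

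\paragraph{Frequential preferences:}
Let $\D$ be a complete deterministic automaton over $C$ with finitely many states, all reachable, and no acceptance condition. A \emph{transition} is a pair of a state and a color. On an ultimately periodic word $x$, the automaton takes each transition with a rational limit frequency. These numbers form a finitely supported vector $\fr(x)$. Let $\Delta$ be the set of all such vectors. If $\D$ has one state, then $\Delta$ consists of all finitely supported rational distributions on $C$.

\begin{definition}
A preference is \emph{frequential} (with automaton $\D$) if
\begin{enumerate}
\item[(F1)] $hx\sim h'x$ for all $x\in C^\omega$, whenever the finite words $h,h'$ lead $\D$ to the same state;
\item[(F2)] $x\sim y$ whenever $x,y$ are ultimately periodic and $\fr(x)=\fr(y)$.
\end{enumerate}
It then induces a strict weak order on $\Delta$. A \emph{threshold set} is an upward closed subset of $\Delta$.
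\end{definition}

For an $\omega$-regular condition, take a deterministic parity automaton for it. For mean payoffs, and for the condition that sums of weights stay bounded from below, one state suffices. A preference that depends only on the indifference classes of a run under finitely many frequential preferences is frequential, by taking the product automaton.

\paragraph{Synchronized arenas:}
An arena is \emph{synchronized} if every vertex $v$ carries a state $q(v)$ of $\D$, and for each edge $(v,v')$ the color $\Gamma(v)$ leads from $q(v)$ to $q(v')$. We regard $v$ as labeled by the transition $(q(v),\Gamma(v))$. A run from $v$ is evaluated as if it were preceded by a word leading to $q(v)$. By (F1) the choice of this word is irrelevant, and every run is equivalent to each of its suffixes.

The product with $\D$ makes any game synchronized. Conversely, a synchronized game becomes an ordinary one if we put a suitable path in front of its starting vertex. Both operations preserve one-player games, and neither affects the existence of finite-memory equilibria. \emph{From now on all arenas are synchronized}, with the automata of all players if there are several.

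Closed walks are nonempty unless stated otherwise. A closed walk $\gamma$ has a frequency $\fr(\gamma)\in\Delta$, obtained by counting the labels of the sources of its edges.

\paragraph{Securing a set of frequencies:}
Let $s$ be a finite-memory strategy played from a vertex $v$. Its \emph{strategy graph} $H_s$ consists of the reachable \emph{configurations} (pairs of a vertex and a memory state), with an edge for each move compatible with $s$. It inherits the labels of the arena. The ultimately periodic runs compatible with $s$ are the projections of the ultimately periodic paths of $H_s$ from the initial configuration.

\begin{definition}
The strategy $s$ \emph{secures} $R\subseteq\Delta$ if every closed walk of $H_s$ has its frequency in $R$. A set $P\subseteq\Delta$ is \emph{periodically determined} on a two-player arena if, from each vertex, Player~1 has a finite-memory strategy securing $P$ or Player~2 has one securing $\Delta\setminus P$.
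\end{definition}

A \emph{necklace} is a two-player arena made of one cycle, the \emph{string}, and further cycles, the \emph{loops}. Each loop shares exactly one vertex with the string and none with the other loops. It belongs to the owner of that vertex, who decides each time whether to go around the loop or to move on.

\paragraph{Near convexity:}
All convex combinations have rational coefficients, except in Subsection~\ref{subsec:mean}. The \emph{relative interior} $K^\circ$ of a convex set $K$ is the set of $z\in K$ such that for each $y\in K$ there is $\varepsilon>0$ with $z+\varepsilon(z-y)\in K$. Thus any given $y\in K$ can be made to appear with positive weight when $z$ is written as a convex combination of points of $K$. We use three standard facts.
\begin{enumerate}
\item[(C1)] A convex combination of points of $K$ that gives positive weight to a point of $K^\circ$ lies in $K^\circ$.
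\item[(C2)] If $Z$ is finite, then $(\conv Z)^\circ$ consists of the convex combinations of $Z$ with all weights positive.
\item[(C3)] A nonempty convex set of finite dimension has nonempty relative interior.
\end{enumerate}
An \emph{admissible polytope} is a set $Q=\conv Z$, with $Z\subseteq\Delta$ finite, such that $Q^\circ$ meets $\Delta$. If $\D$ has one state, the last requirement holds for every nonempty $Z$.

\begin{definition}
A set $R\subseteq\Delta$ is \emph{nearly convex on} $Q$ if $(\conv(R\cap Q))^\circ$ contains no point of $\Delta\setminus R$. A set $P\subseteq\Delta$ satisfies the \emph{convex alternative} if on each admissible polytope, $P$ or $\Delta\setminus P$ is nearly convex.
\end{definition}

Which of the two sets is nearly convex may depend on the polytope. The following test is often enough.

\begin{observation}\label{obs:test}
Let $Q$ be an admissible polytope, $R\subseteq\Delta$, and $K$ a convex set such that $R\cap Q\subseteq K$ and $K\cap Q^\circ\cap\Delta\subseteq R$. Then $R$ or $\Delta\setminus R$ is nearly convex on $Q$.
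\begin{proof}
Suppose that $R$ contains some $x\in Q^\circ$. Each $z\in(\conv(R\cap Q))^\circ$ lies in $K$. It is also a convex combination of points of $Q$ with positive weight on $x$, so $z\in Q^\circ$ by (C1). Hence $z\notin\Delta\setminus R$. If instead $R$ misses $Q^\circ$, the same argument applies to $\Delta\setminus R$ with $K=Q$.
\end{proof}
\end{observation}

\begin{example}
If $P$ is given by a Muller condition on the transitions of $\D$, the convex alternative holds. Indeed all points of $Q^\circ$ have the same support, so Observation~\ref{obs:test} applies with $K=Q$. It also holds if $P$ is convex, as for a conjunction of energy conditions.

It fails for $C=\mathbb Z$ and the condition that the mean lies in $[0,1]\cup[2,3]$. On the segment of distributions supported on $\{0,4\}$, the point with mean $3/2$ shows that $P$ is not nearly convex. The point with mean $5/2$ shows the same for its complement.
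\end{example}

\section{Main results}
\label{sec:results}

A set of preferences is \emph{closed under antagonism} if it contains the inverse of each of its members.

\begin{theorem}\label{thm:main}
Let $\mathcal F$ be a set of frequential preferences that is closed under antagonism. The following are equivalent.
\begin{enumerate}
\item Every game with finitely many players and preferences from $\mathcal F$ has a Nash equilibrium in finite-memory strategies.
\item Every preference in $\mathcal F$ is finite-memory determined.
\item For every preference in $\mathcal F$, the one-player games and the antagonistic games on necklaces have Nash equilibria in finite-memory strategies.
\item Every preference in $\mathcal F$ has regular optima, and all its threshold sets satisfy the convex alternative.
\end{enumerate}
\begin{proof}
The implications $1\Rightarrow2\Rightarrow3$ are immediate.

For $3\Rightarrow4$, let $P$ be a threshold set. Take a finite-memory equilibrium $(s_1,s_2)$ of a game on a necklace, with run $\rho$. Every run compatible with $s_1$ is $\succeq\rho$, and every run compatible with $s_2$ is $\preceq\rho$. So $s_1$ secures $P$ if $\fr(\rho)\in P$, and $s_2$ secures $\Delta\setminus P$ otherwise. Now apply Theorem~\ref{thm:core}.

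The implication $4\Rightarrow2$ follows from Theorem~\ref{thm:core} and Lemma~\ref{lem:optimal}, and $2\Rightarrow1$ is Lemma~\ref{lem:many}.
\end{proof}
\end{theorem}

Statements 2--4 concern each preference separately and are unchanged when it is inverted. Taking $\mathcal F=\{\prec,\prec^{-1}\}$ therefore characterizes the finite-memory determinacy of a single preference. Closure under antagonism is needed only for $1\Rightarrow2$.

The core of the proof is the next theorem, which holds for arbitrary sets of frequencies. It says exactly when one of the players can win with finite memory against all finite-memory strategies of the other.

\begin{theorem}\label{thm:core}
For $P\subseteq\Delta$ the following are equivalent.
\begin{enumerate}
\item $P$ is periodically determined on all arenas.
\item $P$ is periodically determined on all necklaces.
\item $P$ satisfies the convex alternative.
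\end{enumerate}
\begin{proof}
$1\Rightarrow2$ is immediate, $2\Rightarrow3$ is Lemma~\ref{lem:necessary}, and $3\Rightarrow1$ is Lemma~\ref{lem:sufficient}.
\end{proof}
\end{theorem}

Our proof rearranges the pieces of a run, and so depends on (F2).

\begin{question}
For which preferences that are not frequential do one-player games and necklaces still suffice to test finite-memory determinacy?
\end{question}

\section{Main proofs}
\label{sec:proofs}

In this section $P\subseteq\Delta$ is fixed and $N:=\Delta\setminus P$. Every statement about Player~1 and $P$ has a symmetric version for Player~2 and $N$.

\paragraph{Pumping on a necklace:}
Against a finite-memory strategy, the opponent can mix his loops in any proportion.

\begin{lemma}\label{lem:pump}
In a necklace, let $X$ be the set of frequencies of the loops of Player~2, and $Y$ that of the loops of Player~1. For each finite-memory strategy $s$ of Player~1, one of the following holds.
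\begin{enumerate}
\item Some closed walk of $H_s$ has its frequency in $Y$.
\item There is a vector $r$ such that every convex combination of $r$ and the points of $X$, with positive weight on $r$, is the frequency of a closed walk of $H_s$.
\end{enumerate}
\begin{proof}
Let $B$ be a strongly connected component of $H_s$ that no edge leaves. From any configuration of $B$, follow the path on which Player~2 always chooses to move on along the string. If this path stays in one loop of Player~1 forever, the first case holds. Otherwise it visits every vertex of the string.

So for each $x\in X$, the component $B$ has a configuration at the vertex where a loop of Player~2 with frequency $x$ is attached. If he repeats that loop forever, the path stays in $B$ and yields a closed walk $\gamma_x$ with frequency $x$. Let $\gamma$ be a closed walk through all configurations of $B$, and put $r:=\fr(\gamma)$. We can splice any number of copies of each $\gamma_x$ into any positive power of $\gamma$. This realizes all the convex combinations in the second case.
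\end{proof}
\end{lemma}

\begin{lemma}\label{lem:necessary}
If $P$ violates the convex alternative, then there is a necklace on which it is not periodically determined.
\begin{proof}
Let $Q$ be an admissible polytope with points
\[ n\in N\cap(\conv(P\cap Q))^\circ \qquad\text{and}\qquad p\in P\cap(\conv(N\cap Q))^\circ. \]
Choose a finite subset of $P\cap Q$ whose affine hull contains $P\cap Q$. We can write $n$ as a convex combination of points of $\conv(P\cap Q)$ with positive weight on the barycenter of this subset. Expanding it gives a finite $X\subseteq P\cap Q$, whose affine hull contains $P\cap Q$, such that
\[ n=\sum_{x\in X}\beta_x\,x,\qquad \sum_{x\in X}\beta_x=1,\qquad\text{all }\beta_x>0. \]
Choose $Y\subseteq N\cap Q$ for $p$ in the same way.

Every point of $\Delta$ is the frequency of a closed walk of $\D$. Take such a walk for some $z\in Q^\circ\cap\Delta$, and use $|X|+|Y|$ consecutive copies of it as the string. By (C2), this walk contains every transition in the support of a point of $Q$. So for each point of $X\cup Y$ we can attach a loop with that frequency, at a vertex of the string labeled by one of the loop's transitions, using different vertices for different loops. Give the loops for $X$ to Player~2 and those for $Y$ to Player~1. The result is a synchronized necklace whose closed walks all have their frequency in $Q$.

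Suppose that a finite-memory strategy $s$ of Player~1 secures $P$. Since $Y\subseteq N$, the second case of Lemma~\ref{lem:pump} holds. Its vector $r$ is itself the frequency of a closed walk of $H_s$, so $r\in P\cap Q$. Hence $r=\sum_x\alpha_x x$ for rationals $\alpha_x$, possibly negative, that sum to $1$. For small $\varepsilon>0$,
\[ n=\varepsilon r+\sum_{x\in X}(\beta_x-\varepsilon\alpha_x)\,x \]
is a convex combination. So $n$ is the frequency of a closed walk of $H_s$, although $n\in N$. This is a contradiction. By symmetry, no finite-memory strategy of Player~2 secures $N$.
\end{proof}
\end{lemma}

\paragraph{Main construction:}
A closed walk $w$ of an arena $A$ is \emph{absorbing} for $R\subseteq\Delta$ if the following holds. Whenever $\gamma_1,\dots,\gamma_l$ (with $l\ge0$) are closed walks of $A$ with frequencies in $R$, every convex combination of $\fr(w),\fr(\gamma_1),\dots,\fr(\gamma_l)$ with positive weight on $\fr(w)$ lies in $R$.

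\begin{lemma}\label{lem:absorbing}
If $P$ satisfies the convex alternative, then every strongly connected arena has a closed walk that is absorbing for $P$ or for $N$.
\begin{proof}
Let $Q$ be the convex hull of the frequencies of the simple cycles. A closed walk decomposes into simple cycles, so its frequency lies in $Q$.

Conversely, every $z\in Q^\circ$ is the frequency of a closed walk. By (C2), $z$ is the frequency of a multiset of simple cycles in which each simple cycle occurs. The edges of this multiset form a multigraph with equal in-degree and out-degree at each vertex. It contains every edge of the arena, so it is strongly connected and has an Euler tour. In particular $Q^\circ\subseteq\Delta$, and $Q$ is admissible.

If $Q^\circ$ is contained in $P$ or in $N$, then by (C1) any closed walk with frequency in $Q^\circ$ is absorbing for that set. Otherwise both sets meet $Q^\circ$. Let $R\in\{P,N\}$ be nearly convex on $Q$, and put $K:=\conv(R\cap Q)$. Then $K^\circ\cap Q^\circ\subseteq R$. Let $r$ be the midpoint of a point of $R\cap Q^\circ$ and a point of $K^\circ$, which exists by (C3). By (C1) we have $r\in K^\circ\cap Q^\circ$. The same is true of every convex combination of $r$ and points of $K$ with positive weight on $r$. So a closed walk with frequency $r$ is absorbing for $R$.
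\end{proof}
\end{lemma}

Player~1 cannot force the token to follow an absorbing walk, since Player~2 may refuse some of its edges. She can, however, wait for each of these edges in turn, and meanwhile play as if the edge did not exist. Call an edge $e$ \emph{contested} if its source belongs to Player~2 and has at least two successors. Let $A-e$ be the arena $A$ without $e$.

\begin{lemma}\label{lem:interleave}
Let $w$ be a closed walk of $A$ that is absorbing for $P$. Suppose that for each contested edge $e$, Player~1 has a finite-memory strategy $s_e$ that secures $P$ in $A-e$ from the source of $e$. Then she has a finite-memory strategy that secures $P$ in $A$ from the first vertex of $w$.
\begin{proof}
Let $w$ have edges $e_i=(u_i,u_{i+1})$, with $i\in\mathbb Z/k\mathbb Z$. Let $I$ be the set of $i$ for which $e_i$ is contested. For each $i\in I$, let $H_i$ be a separate copy of the strategy graph of $s_{e_i}$.

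The new strategy $s$ stores a \emph{phase} $i\in\mathbb Z/k\mathbb Z$ and, for each $j\in I$, a configuration $c_j$ of $H_j$. It maintains the following invariant in phase $i$.
\begin{itemize}
\item For each $j\in I\setminus\{i\}$, the configuration $c_j$ is at the vertex $u_j$.
\item The token is at the vertex of $c_i$ if $i\in I$, and at $u_i$ if $i\notin I$.
\end{itemize}
Initially the phase is $0$, the token is at $u_0$, and each $c_j$ is the initial configuration of $H_j$. In phase $i$ the play proceeds as follows.
\begin{itemize}
\item If $i\notin I$, the token moves along $e_i$. Either Player~1 chooses this edge or there is no other.
\item If $i\in I$, then at her own vertices Player~1 makes the move that $s_{e_i}$ prescribes in $c_i$. Every move other than $e_i$, by either player, is a move of $A-e_i$ compatible with $s_{e_i}$. It advances $c_i$ in $H_i$ and leaves the phase unchanged.
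\item Whenever the token moves along $e_i$, the phase increases by one and no $c_j$ changes. We call such a move a \emph{phase step}.
\end{itemize}
A phase step starts at $u_i$, so if $i\in I$ it leaves $c_i$ at $u_i$. It ends at $u_{i+1}$, where $c_{i+1}$ is waiting if $i+1\in I$. Hence the invariant is preserved.

Let $\gamma$ be a closed walk of $H_s$. The phase returns to its initial value, so for some $m\ge0$ the walk $\gamma$ has exactly $m$ phase steps out of each phase. Every other step advances exactly one $c_j$, and each $c_j$ also returns to its initial value. So the steps that advance $c_j$ form a closed walk $\gamma_j$ of $H_j$, possibly empty. If it is nonempty, it projects to a closed walk of $A$, and $\fr(\gamma_j)\in P$ because $s_{e_j}$ secures $P$.

Counted with multiplicity, the edges of $A$ used by $\gamma$ are those of $m$ copies of $w$ together with those of the $\gamma_j$. If $m=0$, the phase is constant and only one $\gamma_j$ is nonempty, so $\fr(\gamma)=\fr(\gamma_j)\in P$. If $m\ge1$, then $\fr(\gamma)$ is a convex combination of $\fr(w)$, with positive weight, and of the frequencies of the nonempty $\gamma_j$. It lies in $P$ because $w$ is absorbing.
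\end{proof}
\end{lemma}

\begin{lemma}\label{lem:sufficient}
If $P$ satisfies the convex alternative, then it is periodically determined on every arena.
\begin{proof}
Let $A$ be a counterexample with the fewest edges, and let $V$ be its vertex set. In this proof, Player~1 \emph{wins} from a vertex if she can secure $P$ from there with finite memory, and Player~2 wins if he can so secure $N$.

\emph{Neither player wins from any vertex of $A$.} Suppose that the set $U$ of vertices from which Player~1 wins is nonempty. Finite prefixes do not affect frequencies. So $U$ contains each vertex of Player~1 with a successor in $U$, and each vertex of Player~2 with all successors in $U$. As $A$ is a counterexample, $U\ne V$. Therefore $V\setminus U$ induces an arena with fewer edges, which Player~1 cannot leave. From each of its vertices one player wins in this smaller arena. If it is Player~2, his strategy also wins in $A$. If it is Player~1, she wins in $A$ by changing to a winning strategy as soon as the token enters $U$. So $A$ is no counterexample. The argument for Player~2 is symmetric.

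\emph{$A$ is strongly connected.} Otherwise some strongly connected component that no edge leaves is an arena with fewer edges. One of the players wins from a vertex of this component, and then does so in $A$.

By Lemma~\ref{lem:absorbing} and symmetry, we may now assume that $A$ has a closed walk that is absorbing for $P$. Let $e$ be a contested edge. By minimality, one of the players wins in $A-e$ from the source of $e$. It is not Player~2, because removing $e$ restricts only his own moves, so the same strategy would win in $A$. Thus it is Player~1, for every contested $e$. By Lemma~\ref{lem:interleave} she wins from some vertex of $A$, a contradiction.
\end{proof}
\end{lemma}

\paragraph{From periodic runs to all runs:}
The next lemma deals with arbitrary opponents, and also shows that the value is attained. For the latter it matters that threshold sets need not have a least element.

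\begin{lemma}\label{lem:optimal}
Let $\prec$ be frequential with regular optima. If all its threshold sets are periodically determined on all arenas, then $\prec$ is finite-memory determined.
\begin{proof}
Fix an antagonistic game. Let $s$ be a finite-memory strategy of Player~1. Regular optima, applied to $H_s$, give a worst run compatible with $s$ that is ultimately periodic. Let $\ell(s)\in\Delta$ be its frequency. Likewise, a finite-memory strategy $t$ of Player~2 has a best compatible run that is ultimately periodic, with frequency $h(t)$. Consider the threshold set
\[ P:=\{z\in\Delta \mid \ell(s)\prec z\text{ for every finite-memory strategy $s$ of Player~1}\}. \]
No $s$ secures $P$, since this would give $\ell(s)\prec\ell(s)$. So some $t$ secures $\Delta\setminus P$. Then $h(t)\notin P$, which means that $h(t)\preceq\ell(s)$ for some $s$. Thus every run compatible with $t$ is $\preceq$ every run compatible with $s$. The run induced by $(s,t)$ is compatible with both, so $(s,t)$ is a Nash equilibrium.
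\end{proof}
\end{lemma}

\paragraph{From two players to many:}
The last step is the known construction by threats \cite{TR,BDS,LP}. We include it for completeness.

\begin{lemma}\label{lem:many}
If every player of a game has a frequential, finite-memory determined preference, then the game has a Nash equilibrium in finite-memory strategies.
\begin{proof}
For each player $a$ and vertex $v$, consider the antagonistic game from $v$ in which $a$ faces the coalition of the others. Fix a finite-memory equilibrium $(s_{a,v},t_{a,v})$ of it, with run $\nu_a(v)$. Suppose that $a$ owns $u$ and $(u,u')$ is an edge. Then $\nu_a(u')\preceq_a\nu_a(u)$, as we see by letting her move to $u'$ and continue with $s_{a,u'}$ against $t_{a,u}$.

Let each player $a$ follow $s_{a,v}$, where $v$ is initially the starting vertex. Whenever the token reaches a vertex $u$ with $\nu_a(v)\prec_a\nu_a(u)$, she replaces $v$ by $u$ and starts afresh with $s_{a,u}$. This happens fewer than $|V|$ times and needs only finite memory. The resulting run $\rho$ is therefore ultimately periodic. If $v$ is the last vertex chosen by $a$, then a suffix of $\rho$ is compatible with $s_{a,v}$. Hence
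\[ \nu_a(u)\preceq_a\nu_a(v)\preceq_a\rho\qquad\text{for all vertices $u$ on $\rho$.} \]

In the equilibrium all players follow $\rho$. If the first departure from $\rho$ is a move of $a$ from $u$ to $u'$, the others play $t_{a,u'}$ from then on, and $a$ is assigned any positional strategy. These strategies have finite memory. Any run that $a$ obtains by such a departure is $\preceq_a\nu_a(u')\preceq_a\nu_a(u)\preceq_a\rho$.
\end{proof}
\end{lemma}

\section{Discussion}
\label{sec:discussion}

\subsection{Comparison to previous work}

The characterization of positional determinacy in \cite{GZ} was extended to a fixed memory structure by \name{Bouyer}, \name{Le Roux}, \name{Oualhadj}, \name{Randour} and \name{Vandenhove} \cite{BLORV}. A version for colored vertices was given recently by \name{Berthon} and \name{Le Roux} \cite{BeLR}. \name{Kozachinskiy} \cite{Koz} proved that sublinear chromatic memory in one-player games implies finite-memory determinacy, and that linear memory does not. On infinite graphs, a fixed chromatic memory characterizes the $\omega$-regular conditions \cite{BRV}. These results apply to arbitrary conditions but restrict the memory. Theorem~\ref{thm:main} restricts the preferences and leaves the memory free. To our knowledge it is the first characterization whose scope includes energy parity and multi-dimensional energy games.

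The transfer theorems of \name{Brihaye}, \name{De Pril} and \name{Schewe} \cite{BDS} and of \name{Le Roux} and \name{Pauly} \cite{LP} assume two-player determinacy, which then has to be proved separately for each class. Theorem~\ref{thm:main} replaces this assumption by a test on one-player games and convex sets, and shows that the test is necessary. \name{Le Roux}, \name{Pauly} and \name{Randour} \cite{LPR} give sufficient conditions for Boolean combinations to preserve finite-memory determinacy. Theorem~\ref{thm:energy} below is an exact result of this kind.

Several ingredients of our proof are known. Induction on edges, with strategies that are suspended and resumed at a vertex, appears in \cite{GZ} and in \name{Kopczy\'nski}'s work on concave conditions \cite{Kop}. When $P$ is convex, that method already gives periodic determinacy. Cycling through a list of targets comes from the treatment of Muller games by \name{McNaughton} \cite{McN} and \name{Zielonka} \cite{Zie}. Lemma~\ref{lem:interleave} joins the two methods by letting an absorbing walk dictate the schedule. The fact that finite-memory strategies lead to convex sets of averages was used by \name{Lehrer} and \name{Solan} \cite{LS} for repeated games and by \name{Velner} \cite{Vel} for graphs. Small arenas with one loop for each player serve as counterexamples in \cite{BLORV}. Theorem~\ref{thm:main} shows that for frequential preferences with regular optima, a counterexample can always be found on a necklace.

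\subsection{On the two conditions}

Neither half of Statement~4 implies the other. The conjunction of a non-negative mean payoff and a B\"uchi condition gives a convex set of frequencies. It lacks regular optima, because a winning run may have to visit the B\"uchi set more and more rarely \cite{CHJ}. Conversely, all conditions in Subsection~\ref{subsec:energy} have regular optima, and some of them violate the convex alternative.

Only the first half involves runs that are not ultimately periodic. Choices such as $\liminf$ versus $\limsup$, or energy versus non-negative mean payoff, can therefore be settled on one-player games.

\subsection{On effectiveness}

Suppose that $P$ is given by a Boolean combination of rational linear inequalities. Then it is decidable whether a given finite-memory strategy $s$ secures $P$. Indeed, as in Lemma~\ref{lem:absorbing}, the closed walks that use exactly the edges of a given strongly connected subgraph of $H_s$ have as frequencies the relative interior of a computable polytope. If $P$ satisfies the convex alternative, an enumeration of the strategies of both players therefore finds the winner and a strategy securing the win.

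For general mean-payoff expressions, by contrast, the existence of a finite-memory winning strategy is inter-reducible with Hilbert's tenth problem over the rationals \cite{Vel}. We make no claim of efficiency. The specialized proofs in \cite{CD,VCD,CRR} give explicit memory bounds, which ours does not match.

\section{Applications}
\label{sec:applications}

In both applications $\D$ has one state. The \emph{mean} of a point of $\Delta$ is the average of the weight vectors under that distribution.

\subsection{Combinations of Muller and energy conditions}
\label{subsec:energy}

Fix $d\ge1$ and a finite set $\Pi$ of priorities. A color is a pair of a weight vector in $\mathbb Z^d$ and a priority. Each nonempty $S\subseteq\Pi$ is declared \emph{good}, \emph{bad} or \emph{conditional}. Let $S$ be the set of priorities that a run visits infinitely often. Player~1 wins the run if $S$ is good, or if $S$ is conditional and the partial sums of the weights are bounded from below in every coordinate. These are the conditions that can be built by conjunction and disjunction from Muller conditions and one $d$-dimensional energy condition.

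\begin{theorem}\label{thm:energy}
For $d=1$, such a condition is finite-memory determined iff no conditional set has both a good subset and a bad subset. For $d\ge2$, it is finite-memory determined iff no conditional set has a good subset.
\begin{proof}
Let $P$ be the set of winning frequencies, $N$ its complement, and $O$ the set of frequencies whose mean is non-negative in every coordinate. A frequency whose set of priorities is conditional lies in $P$ iff it lies in $O$. The preference is frequential, and its threshold sets are $\emptyset$, $P$ and $\Delta$. We check Statement~4 of Theorem~\ref{thm:main}.

\emph{Regular optima.} Take any run, and let $S$ be its set of recurring priorities. Choose infinitely many visits to one vertex, such that the priorities seen between consecutive chosen visits form exactly $S$. If the sums are bounded from below, Dickson's lemma gives two chosen visits between which the total weight is non-negative. If they are not, the visits can be chosen so that one coordinate of the sums strictly decreases. In both cases, repeating the closed walk between two suitable visits gives an ultimately periodic run with the same winner.

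\emph{Sufficiency.} Let $Q$ be an admissible polytope. All points of $Q^\circ$ have the same set $S$ of priorities, and all points of $Q$ have a subset of $S$. Apply Observation~\ref{obs:test} as follows:
\begin{itemize}
\item if $S$ is good or bad, with $K=Q$ and with $R=P$ or $R=N$, respectively;
\item if $S$ is conditional and has no good subset, with $K=O$ and $R=P$;
\item if $d=1$ and $S$ is conditional with no bad subset, with $K=\Delta\setminus O$ and $R=N$.
\end{itemize}

\emph{Necessity.} Write $[\delta,T]$ for the uniform distribution on $\{\delta\}\times T$. Let $S$ be conditional with a good subset $S_1$. If $d=1$ and $S$ also has a bad subset $S_2$, put
\[ y=[-1,S_1],\qquad y'=[1,S_2],\qquad Q=\conv\{y,\,y',\,[0,S]\}. \]
If $d\ge2$, fill all coordinates after the second with $1$ and put
\[ y=[(-1,-1),S_1],\quad b=[(3,-1),S],\quad c=[(-1,3),S],\quad y'=\tfrac12(b+c),\quad Q=\conv\{y,b,c\}. \]
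In both cases $P\cap Q^\circ=O\cap Q^\circ$. Moreover $y\in P$ has a negative mean in its first coordinate, and $y'\in\conv(N\cap Q)$ has a positive mean in all coordinates.

Take $x\in Q^\circ$ with positive mean in all coordinates, for instance close to $y'$. All points of $Q$ near $x$ lie in $P$, so $x\in(\conv(P\cap Q))^\circ$. By (C1), the segment from $x$ to $y$, without $y$, lies in this relative interior and in $Q^\circ$. Near $y$ it lies in $N$, so $P$ is not nearly convex on $Q$. The same argument, for a segment from a point of $Q^\circ$ close to $y$ towards $y'$, shows that $N$ is not nearly convex on $Q$.
\end{proof}
\end{theorem}

The case without good sets recovers the finite-memory determinacy of energy parity and multi-dimensional energy parity games \cite{CD,CRR}. By Theorem~\ref{thm:main}, any players whose conditions pass the test have a finite-memory Nash equilibrium, with no cap on their energy levels.

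The smallest failure has $d=1$, with $\{1\}$ good, $\{2\}$ bad and $\{1,2\}$ conditional. Finite memory suffices in all its one-player games, but not in all its two-player games. This contrasts with bounded energy, where disjunctions of energy parity conditions are finite-memory determined \cite{LP}.

\subsection{Continuous functions of mean payoffs}
\label{subsec:mean}

Let $C=\mathbb Z^d$ and let $f:\mathbb R^d\to\mathbb R$ be continuous. The payoff of a run is $\liminf_n f(a_n)$, where $a_n$ is the average of its first $n$ colors. An antagonistic game has a \emph{finite-memory value} if the supremum of the payoffs that Player~1 can guarantee with finite memory equals the infimum of those to which Player~2 can hold her with finite memory.

Say that $f$ has a \emph{valley} at level $t$ if there are points $x,y$ and a point $z$ on the real segment between them such that $f(z)<t<\min(f(x),f(y))$. It has a \emph{hill} at level $t$ if $-f$ has a valley at level $-t$.

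\begin{theorem}
All antagonistic games for $f$ have a finite-memory value iff there is no level at which $f$ has both a valley and a hill.
\begin{proof}
Suppose that $(x,y,z)$ is a valley and $(x',y',z')$ is a hill at level $t$. By continuity we may take the endpoints and the convex coefficients rational. Build a necklace in which Player~2 owns loops with means $x$ and $y$, and Player~1 owns loops with means $x'$ and $y'$. By Lemma~\ref{lem:pump}, each finite-memory strategy of Player~1 allows a run with mean $x'$ or $y'$, or runs with means arbitrarily close to $z$. So she guarantees at most $\max(f(x'),f(y'),f(z))<t$. Symmetrically, Player~2 cannot hold her below $\min(f(x),f(y),f(z'))>t$.

Conversely, suppose that the set $T^+$ of levels with a valley and the set $T^-$ of levels with a hill are disjoint. Both are open, so the intersection of their closures is nowhere dense. If $t$ is outside the closure of $T^+$, then $\{f>t\}$ is convex, since otherwise all levels slightly above $t$ would have a valley. Likewise, $\{f<t\}$ is convex if $t$ is outside the closure of $T^-$. By Theorem~\ref{thm:core}, for a dense set of $t$ either Player~1 secures the frequencies whose mean satisfies $f\ge t$, or Player~2 secures those whose mean satisfies $f\le t$.

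Such a strategy $s$ guarantees the same bound on all runs. A path in $H_s$ eventually stays in one strongly connected component. Decomposing its prefixes into simple cycles shows that its averages accumulate only in the real convex hull of the cycle means of that component. The means of closed walks are dense in this hull, so by continuity the bound holds on all of it. Hence the supremum of Player~1 and the infimum of Player~2 coincide.
\end{proof}
\end{theorem}

Quasi-concave functions have no valleys and quasi-convex functions have no hills, so both kinds have finite-memory values. The product $f(x_1,x_2)=x_1x_2$ of two mean payoffs has a valley and a hill at every level, so some game for it has no finite-memory value.

\end{document}
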